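\documentclass[aps,prl,amsmath,amssymb,nofootinbib,reprint]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Complete Decomposition of Feynman Integrals by Multivariate Intersection Numbers without Regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection numbers turn the reduction of Feynman integrals into a projection. The existing general algorithms use analytic regulators or assume that the cohomology of each sector lies in a single degree, and they can fail when a family has magic relations. We give a recursive construction that needs neither, and prove that it reproduces the integration-by-parts relations exactly, for arbitrary polynomials and exponents in the integrand. For an $n$-fold standard Baikov integral in symbolic dimension it consists of $n$ univariate residue steps. For arbitrary exponents $n+1$ steps suffice, and the extra step cannot be omitted in general. We also obtain an exact formula for the number of master integrals. For the one-loop light-by-light box this number is eight, whereas the regulated count gives seven and the sum over sectors gives eleven.
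\end{abstract}

\maketitle

\section{Introduction}

Perturbative predictions for colliders and for gravitational-wave detectors are sums of very many Feynman integrals. They can be evaluated because integration-by-parts identities (IBPs) \cite{CT,Laporta} express all integrals of a family through finitely many \emph{master integrals} (MIs).

In \cite{MM}, the coefficients of this decomposition were written in terms of \emph{intersection numbers} of twisted forms \cite{CM}. Frellesvig, Gasparotto, Mandal, Mastrolia, Mattiazzi and Mizera \cite{F19} extended the method from maximal cuts to complete reductions, with a recursion that treats one variable at a time \cite{Mizera}. Their algorithm rests on three provisions. Each uncut propagator receives a regulator $z_a^{\rho_a}$, which is removed at the end. The cohomology is assumed to vanish outside the top degree. The residues of the connection matrices are assumed to have no non-negative integer eigenvalues.

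Later work made the recursion much faster \cite{Weinzierl,FP,B24,BCM}, and shortened it to $3L-3$ steps at $L$ loops \cite{HMWY}. Higher residue pairings give differential equations without recursion, provided the critical points are isolated and non-degenerate \cite{BCP}. Relative twisted cohomology \cite{Matsumoto,CP1,CP2,B24} replaces the regulators by dual forms supported on cuts. These are built sector by sector, and the construction breaks down in the presence of \emph{magic relations}, the IBPs from which the generating sector drops out. A one-loop instance was traced to cohomology outside the top degree in \cite{CP1}, and the general obstruction was recently pointed out in \cite{CFPS}. We show below that generic regulators do not always recover the IBP vector space either.

In this work we remove all three provisions. We prove that a recursion of univariate residues gives the complete decomposition for \emph{every} integral of hypergeometric type, whatever its singularities and exponents. Three changes to the algorithm of \cite{F19} achieve this. The local solutions of the differential equations become part of the dual vector. The recursion is run in generic linear coordinates. If the exponents are resonant, the integral is first multiplied by one Euler beta integral.

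Several ingredients have precedents. The univariate step is a form of residue duality, close to \cite{Matsumoto,CP2}. Rotated coordinates were suggested for degenerate fibrations in \cite{Weinzierl}, and dual vectors are specified by their components alone in \cite{HMWY}. Iterated univariate reduction is used in creative telescoping \cite{BCLS}, where primitives with additional poles are a known difficulty \cite{Lairez}. Iterated pencils are used to compute periods in \cite{LPV}. Twisted cohomology is also known to be computable by Gr\"obner bases in the Weyl algebra \cite{OT}. Our contribution is a projection formula with an unconditional proof of completeness, together with the exact count of MIs that tells the algorithm when to stop.

\section{Integrals and Differential Forms}

We consider the integrals
\begin{equation}
I=\int_{\mathcal C}u\,\varphi\,d^n\mathbf z,\qquad u=\prod_{j}\B_j(\mathbf z)^{\gamma_j},
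\end{equation}
with arbitrary non-constant polynomials $\B_j$ and arbitrary exponents $\gamma_j$. The rational factor may also have poles on hyperplanes $D_a=0$ that $u$ does not regulate:
\begin{equation}
\varphi\in R=K[\mathbf z,1/P],\qquad P=\prod_j\B_j\prod_aD_a .
\end{equation}
Here $K\subset\C$ is a finitely generated field containing all coefficients and exponents. Symbolic parameters are treated as algebraically independent numbers. With $\nabla_a=\partial_a+\partial_a\log u$, the space of integrands modulo IBPs is
\begin{equation}\label{eq:H}
H=R\,/\,(\nabla_1R+\dots+\nabla_nR).
\end{equation}
By MIs we mean a basis of $H$, so graph symmetries are not imposed. By the comparison theorem \cite{Deligne}, which holds for all exponents, $H\otimes_K\C$ is the top cohomology of $X=\{P\neq0\}$ with coefficients in the local system spanned by $1/u$. All cohomology groups below carry these coefficients.

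\smallskip\noindent
{\bf Auxiliary Variable.} We call the exponents \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
\textstyle\sum_jm_j\gamma_j\notin\mathbb Z
\end{equation}
for all integers $m_j\ge0$ that are not all zero. Nothing is required along $D_a=0$ or at infinity. In this case we put $N=n$.

Otherwise we put $N=n+1$, adjoin to $K$ a number $\sigma\notin\mathbb Q+\sum_j\mathbb Q\gamma_j$, and replace
\begin{equation}\label{eq:aux}
u\to u\,[w(1-w)]^\sigma,\qquad P\to P\,w(1-w).
\end{equation}
The twisted cohomology of $\C\setminus\{0,1\}$ is one-dimensional. It lies in degree one and is spanned by $dw$, whose integral is a non-zero beta function. Hence $\varphi\,d^n\mathbf z\mapsto\varphi\,d^n\mathbf z\wedge dw$ identifies the old space $H$ with the new one. The number $\sigma$ stays fixed, and the relations among the original integrands do not depend on it. From now on $u$, $P$ and $X$ refer to the problem in $N$ variables.

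\smallskip\noindent
{\bf Inner Spaces.} Let $x_1,\dots,x_N$ be linear coordinates on $\C^N$, defined over $K$. We call them \emph{generic} if their matrix lies in a dense Zariski-open set described in App.~A. A matrix with symbolic entries always qualifies, and so do almost all integer matrices.

Integrating over the first $i$ coordinates defines
\begin{gather}
K_i=K(x_{i+1},\dots,x_N),\quad R_i=K_i[x_1,\dots,x_i,1/P],\nonumber\\
V_i=R_i\,/\,(\nabla_1R_i+\dots+\nabla_iR_i),
\end{gather}
where $\nabla_a$ now refers to $x_a$. We write $\nu_i=\dim_{K_i}V_i$, so that $\nu_0=1$ and $V_N=H$.

The operator $\nabla_i$ acts on $V_{i-1}$. In a basis $e_a$ of this space, a form $\varphi=\sum_af_ae_a$ is a row vector $f$ of rational functions of $x_i$, and
\begin{equation}\label{eq:Omega}
\nabla_ie_a=\sum_b\Omega_{ab}\,e_b,\qquad \nabla_if=f'+f\,\Omega ,
\end{equation}
where the prime denotes $\partial/\partial x_i$.

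\smallskip\noindent
{\bf Number of Master Integrals.} Let $F_i\subset X$ be the slice on which $x_{i+1},\dots,x_N$ take generic values. We define
\begin{align}
\mu_i&=(-1)^i\big[\chi(F_i)-\chi(F_{i-1})\big],\\
\kappa_i&=\dim_{K_i}\{f\text{ rational}:\ f'+f\,\Omega=0\}.
\end{align}

\noindent
{\bf Theorem 1.} \emph{In generic coordinates, for $i=1,\dots,N$,}
\begin{equation}\label{eq:count}
\nu_i=\mu_i-\nu_{i-1}+\kappa_i,\qquad \kappa_i=\dim H^{i-1}(X).
\end{equation}
\emph{Moreover, $\mu_i$ is the number of solutions $(x_1,\dots,x_i)$ with $P\ne0$ of}
\begin{equation}\label{eq:polar}
\partial_1P=\dots=\partial_{i-1}P=0,\quad (x_i-\xi)\,\partial_iP=(\Delta+1)P,
\end{equation}
\emph{where $\Delta=\deg P$ and $\xi,x_{i+1},\dots,x_N$ are generic.}

\smallskip
The proof is in App.~A. Solving eq.~\eqref{eq:count} gives the number of MIs,
\begin{equation}\label{eq:nu}
\nu_N=(-1)^N\chi(X)+\kappa_N-\kappa_{N-1}+\kappa_{N-2}-\cdots .
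\end{equation}
The first term is the familiar count \cite{BBKP,F19}, and the others are the exact correction to it. Since $\kappa_i\le\nu_{i-1}$, B\'ezout's theorem bounds the size of every connection matrix by $\nu_i\le\mu_i\le\Delta(\Delta-1)^{i-1}$.

\section{Intersection Numbers}

Fix a step $i$, write $x=x_i$, and let $\bar K_i$ be the algebraic closure of $K_i$. A \emph{dual cocycle} $|h\rangle$ consists of a column vector $h$ with entries in $\bar K_i(x)$, \emph{together with} a formal Laurent solution $\psi_p$ of
\begin{equation}\label{eq:local}
\psi_p'-\Omega\,\psi_p=h
\end{equation}
at every point $p\in\bar K_i\cup\{\infty\}$. Its intersection number with a form $\varphi\in R_i$, whose components in $V_{i-1}$ are $f$, is
\begin{equation}\label{eq:pairing}
\langle\varphi|h\rangle=-\sum_p\Res_{x=p}\big(f\,\psi_p\,dx\big).
\end{equation}
Only infinity and the poles of $f$, $h$ and $\Omega$ can contribute.

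When eq.~\eqref{eq:local} has a unique solution at each contributing point, this is the formula of \cite{Mizera,F19}. Integer eigenvalues have two effects, and our definition keeps both. A solution may fail to exist, which imposes a linear condition on $h$. It may also fail to be unique, and different choices then count as different cocycles.

\smallskip\noindent
{\bf Lemma 1.} \emph{A row vector $f$ over $\bar K_i(x)$ pairs to zero with all dual cocycles if and only if $f=g'+g\,\Omega$ for a rational $g$.}

\smallskip\noindent
\emph{Proof.} We have $(g'+g\Omega)\psi_p=(g\psi_p)'-gh$, so the residue theorem gives one direction.

For the other, suppose that $f$ is not of this form. Let $S$ be a finite set containing $\infty$ and the poles of $f$ and $\Omega$. Let $O$ be the space of rational row vectors with poles only in $S$. Choose a linear functional $\lambda$ on $O$ that vanishes on $\nabla_iO$ and has $\lambda(f)\ne0$.

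Call a family $(\psi_p)_{p\in S}$ \emph{reduced} if $\psi_p$ is a Taylor series for finite $p$ and $\psi_\infty$ contains only negative powers of $x$. Evaluated on $(x-p)^{-l-1}$ and $x^l$ with $l\geq0$, the sum in eq.~\eqref{eq:pairing} over $S$ returns, up to sign, the individual coefficients of a reduced family. By partial fractions, every functional on $O$ therefore comes from exactly one reduced family. Let $(\psi_p)$ be the one for $\lambda$, and put $\eta_p=\psi_p'-\Omega\psi_p$.

The condition $\lambda(\nabla_iO)=0$ says that $\sum_{p\in S}\Res_p(g\,\eta_p\,dx)=0$ for all $g\in O$. Let $h$ be the sum of the principal parts of the $\eta_p$ at finite $p$ and of the polynomial part of $\eta_\infty$. The family $(\eta_p-h)$ is reduced, and by the residue theorem it gives the zero functional. Hence $\eta_p=h$ for all $p\in S$. At each $p\notin S$ take the Taylor solution of eq.~\eqref{eq:local} that vanishes at $p$. The resulting cocycle pairs with $f$ to $\lambda(f)\ne0$. \hfill$\square$

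\smallskip
Lemma 1 alone does not give a reduction. The primitive $g$ may have poles at values of $x_i$ where the integrand has none, and then $\nabla_ig$ need not be an IBP. Our main result says that such poles can always be removed.

\smallskip\noindent
{\bf Theorem 2.} \emph{In generic coordinates, for $i=1,\dots,N$, a form $\varphi\in R_i$ vanishes in $V_i$ if and only if $\langle\varphi|h\rangle=0$ for all dual cocycles. For every basis $e_a$ of $V_i$ there are $\nu_i$ cocycles $|h_b\rangle$ with invertible matrix $\mathbf C_{ab}=\langle e_a|h_b\rangle$, and in $V_i$}
\begin{equation}\label{eq:master}
\varphi=\sum_{a,b}\langle\varphi|h_b\rangle\,(\mathbf C^{-1})_{ba}\;e_a .
\end{equation}

The proof is in App.~A. For $i=N$, eq.~\eqref{eq:master} is the complete decomposition in $H$. By Poincar\'e duality, the cocycles then span the compactly supported cohomology with the opposite twist.

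\smallskip\noindent
{\bf Algorithm.} We start from $V_0=K_0$ with the basis $1$. Step $i$ has three parts.
\begin{enumerate}
\item Compute $\Omega$ from eq.~\eqref{eq:Omega}, using the projection \eqref{eq:master} of the previous step.
\item Compute $\kappa_i$ and $\mu_i$, and obtain $\nu_i$ from eq.~\eqref{eq:count}.
\item Take a list of monomials in $x_1,\dots,x_i,1/P$, and let $S$ consist of $\infty$ and the poles of $\Omega$ and of their vectors $f$. Pair them with the cocycles for which $h$ has poles only in $S$, of order at most $M$, and $\psi_p(p)=0$ for $p\notin S$. Increase $M$ and the degree of the monomials until the matrix of pairings has rank $\nu_i$. An invertible submatrix of that size is $\mathbf C$.
\end{enumerate}
The last part terminates by Theorem 2, because the proof of Lemma 1 uses only cocycles of this kind. For fixed $S$ and $M$ they form a finite-dimensional space, which is found by linear algebra. Indeed, the connection is regular singular \cite{Deligne}, so a rational gauge transformation makes its pole at $p$ simple. The recurrence for the coefficients of $\psi_p$ is then uniquely solvable at all but finitely many orders. Such transformations, and the rational solutions counted by $\kappa_i$, are computed by standard algorithms \cite{Barkatou}.

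\section{A Resonant Hypergeometric Integral}

One example shows that neither the change of coordinates nor the auxiliary variable can be dropped. Take $u=\B^\gamma$ with $\B=1-z_1z_2$ and $\gamma\notin\mathbb Z$. Here $\chi(X)=1$ and $H^0(X)=0$, so $H\ne0$. We run the recursion in two linear coordinates $x_1,x_2$.

Suppose first that $\B$ is linear in $x_1$, as it is in the original coordinates. The inner space is then the cohomology of a once-punctured line with non-trivial twist. Thus $V_1=0$, and the recursion loses all of $H$ even for irrational $\gamma$.

In all other coordinates $\B$ is quadratic in $x_1$ with a constant leading coefficient, and $\nu_1=1$. Now let $\gamma=-1/2$. Then $u$ is single-valued near $x_1=\infty$, and $\Res_{x_1=\infty}(u\varphi\,dx_1)$ is non-zero for $\varphi=1$. Up to a constant, this residue identifies $V_1$ with $K(x_2)$ and $\nabla_2$ with $\partial_2$. For $\varphi\in R$ it is a polynomial in $x_2$, hence a derivative, and all pairings vanish. For this exponent, two steps fail in \emph{every} linear coordinate system, while three steps succeed by Theorem 2.

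\section{Feynman Integral Decomposition}

In the standard Baikov representation \cite{Baikov}, a family with $L$ loops and $E$ independent external momenta has
\begin{equation}
u=\B^{\gamma},\qquad\gamma=\tfrac12(d-E-L-1),
\end{equation}
and the $D_a$ are its propagators. If the external Gram determinant vanishes, we first add auxiliary external vectors to make it non-zero. Condition \eqref{eq:nonres} holds whenever $d$ is symbolic or irrational, which gives the following.

\smallskip\noindent
{\bf Corollary.} \emph{For any graph, masses and kinematics, and symbolic $d$, the $n$-step recursion in generic coordinates gives the complete reduction in $H$, including all subsectors and magic relations. With $n+1$ steps the same holds for every value of $d$ and for the loop-by-loop representation.}

\smallskip
At values of $d$ where the integrals diverge, this is a statement about integrands modulo total derivatives. Differential equations and dimensional recurrences follow by applying eq.~\eqref{eq:master} to $u^{-1}\partial_s(ue_a)$ and to $\B e_a$.

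\section{Light-like Bubble}

We illustrate the last step of the recursion on a family with a magic relation. Let $z_{1,2}=(\ell\pm k/2)^2-1$ with $k^2=0$. We add a null vector $\bar k$ with $k\cdot\bar k=1$ and put $z_3=\ell\cdot\bar k$. Then $\gamma=(d-4)/2$, which we take irrational, and
\begin{equation}
\B=1+\tfrac12(z_1+z_2)-(z_1-z_2)z_3,\qquad P=\B z_1z_2 .
\end{equation}
At infinity, $P=0$ consists of four lines that meet in four points. The outer coordinate $y=z_3-\frac12(z_1+z_2)$ vanishes at none of these points, so it is compatible with conditions (G1) and (G2) of App.~A. With $v_\pm=y\pm\frac12$,
\begin{equation}
\B=1-y-\tfrac12(z_1+v_-)^2+\tfrac12(z_2+v_+)^2 .
\end{equation}

By the rules of App.~B, each of the four cuts of the $(z_1,z_2)$-plane carries one class. Hence $\nu_2=\chi(F_2)=4$, and a basis of $V_2$ is
\begin{equation}
e_b=\frac1{z_1z_2},\quad e_+=\frac{\gamma}{\B z_1},\quad e_-=\frac{\gamma}{\B z_2},\quad e_0=1 .
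\end{equation}
On $z_1=0$ and $z_2=0$, the critical values of $\B$ are $c_\pm=1\mp v_\pm^2/2$. The cut integral of $\B^\gamma$ is proportional to $c_\pm^{\gamma+1/2}$, and that of $\gamma\B^{\gamma-1}$ is its derivative in $c_\pm$. Modulo multiples of $e_0$, this gives
\begin{gather}
\nabla_ye_b=e_+-e_-,\qquad \nabla_ye_\pm=\big(\gamma-\tfrac12\big)\frac{c_\pm'}{c_\pm}\,e_\pm,\nonumber\\
\frac1{z_1}=\frac{c_+e_+}{\gamma+\frac12},\qquad \frac1{z_2}=\frac{c_-e_-}{\gamma+\frac12}.\label{eq:bubble}
\end{gather}
In the same way $\nabla_ye_0=(\gamma+1)e_0/(y-1)$.

\smallskip\noindent
{\bf Counting.} Inclusion and exclusion over the cuts gives $\chi(X)=0-2+1=-1$, so $\mu_3=5$. In a rational solution of $f'+f\Omega=0$, the entry $f_b$ is constant and $f_\pm$ are polynomials that vanish at both zeros of $c_\pm$. A leading term $y^l$ of $f_\pm$, with $l\ge2$, would leave $(l+2\gamma-1)y^{l-1}$ uncancelled. So $f_\pm=f_b=0$, and then $f_0=0$. Thus $\kappa_3=0$ and $\nu_3=5-4+0=1$.

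\smallskip\noindent
{\bf Projection.} We look for a cocycle with $h_b=h_0=0$, $\psi_0=0$, and constant entries
\begin{equation}
h_\pm=\pm\frac{2\gamma(1-\gamma)}{1-2\gamma}\,A_\pm ,
\end{equation}
where subscripts now label components. At finite points eq.~\eqref{eq:local} has Taylor solutions, which do not contribute below. At infinity,
\begin{equation}
\psi_\pm=A_\pm\Big[\pm\frac{\gamma\,v_\pm}{1-2\gamma}+\frac1{v_\pm}\pm\frac1{(1+\gamma)v_\pm^3}+\dots\Big].
\end{equation}
The remaining equation is $\psi_b'=\psi_+-\psi_-$, and it has a Laurent solution only if $A_+=A_-$. The vector with $A_-=0$, which one would attach to the first tadpole sector, is therefore not a cocycle. This is how the recursion detects the magic relation.

For $A_\pm=1$, the coefficient of $1/y$ is $1$ in $\psi_b$ and $(\gamma+\frac12)/(\gamma+1)$ in $c_\pm\psi_\pm$. Eqs.~\eqref{eq:pairing} and \eqref{eq:bubble} give
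\begin{equation}
\Big\langle\frac1{z_1z_2}\Big|h\Big\rangle=1,\quad
\Big\langle\frac1{z_1}\Big|h\Big\rangle=\Big\langle\frac1{z_2}\Big|h\Big\rangle=\frac1{\gamma+1}.
\end{equation}
The two tadpoles are thus equal in $H$, and the bubble is $(d-2)/2$ times either of them. This is the known result at unit mass.

\section{Massive Box}

The one-loop box of light-by-light scattering has massless legs and a common internal mass $m$. Here $\gamma=(d-5)/2$, $P=\B z_1z_2z_3z_4$, and
\begin{align}
\B={}&s^2t^2-4m^2st(s+t)\nonumber\\
&-2st^2(z_1+z_3)-2s^2t(z_2+z_4)\nonumber\\
&+t^2(z_1-z_3)^2+s^2(z_2-z_4)^2\nonumber\\
&+2st\big[(z_1+z_3)(z_2+z_4)-2z_1z_3-2z_2z_4\big].\label{eq:box}
\end{align}
For generic $d,s,t,m$ we show in App.~B that
\begin{equation}\label{eq:boxdims}
\chi(X)=7,\quad\dim H^3(X)=1,\quad\dim H^4(X)=8 .
\end{equation}

With generic regulators $z_a^{\rho_a}$, the space of integrands has dimension $|\chi(X)|=7$ \cite{BBKP,AFST}. Even if all coefficients in a regulated basis have limits as $\rho_a\to0$, seven coefficients cannot distinguish eight independent classes. This need not produce a false relation on the physical contour, where graph symmetries give further identities, but it cannot reproduce $H$.

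The top cohomologies of the individual cuts have total dimension eleven. Four of these classes are tadpoles, which are all equal in $H$. A dual form that selects one tadpole therefore does not define a functional on $H$.

In our recursion the last connection has one rational solution, by Theorem 1. Eq.~\eqref{eq:nu} gives $7+1=8$ MIs, and Theorem 2 provides all eight projectors.

\section{Conclusions}

We have proved that iterated univariate intersection numbers give the complete IBP decomposition of any integral of hypergeometric type. The result needs no limit of regulators, no vanishing of lower cohomology and no condition on the eigenvalues of the connections. It covers Feynman families with magic relations, and it yields the dimensions of all twisted cohomology groups along the way.

The gain is in scope and rigor. We have not implemented the algorithm and make no claim about its speed. Generic coordinates obscure the sector structure and can enlarge the inner spaces, so the methods of \cite{BCM,HMWY,BCP} are likely to be faster where their assumptions hold. Combining the present guarantee with the shorter recursion of \cite{HMWY} remains open.

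\appendix
\section{Appendix A: Lefschetz Property and Proofs of the Theorems}

\noindent
{\bf Generic Coordinates.} Fix an algebraic Whitney stratification of $\PP^N$ in which the hyperplane at infinity and the closure of $\{P=0\}$ are unions of strata. Call a linear subspace $W\subset\C^N$ \emph{regular} if $\PP(W)$ is transversal, inside the hyperplane at infinity, to all strata contained in that hyperplane. The closure of any translate of $W$ is then transversal in $\PP^N$ to the stratification at each of its points at infinity.

Let $W_q$ be the span of the first $q$ coordinate axes. We impose the following conditions.
\begin{itemize}
\item[(G1)] Every $W_q$ with $q\geq1$ is regular.
\item[(G2)] If $N=n$: any $q$ or fewer independent linear parts of the $D_a$ remain independent on $W_q$.
\item[(G3)] If $N=n+1$: the space $W_n$ does not contain the $w$-axis, and the projections of $W_1,\dots,W_n$ to $\C^n$ are regular for the original polynomial $P$.
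\end{itemize}
By the Kleiman--Bertini theorem they hold on a dense Zariski-open set of matrices. One further open condition is needed for eq.~\eqref{eq:polar} only, and is stated at the end. Symbolic entries can be embedded in $\C$ so that the matrix lies in this open set. By (G1), $P$ does not vanish identically on any translate of $W_q$ with $q\ge1$.

The key fact is a Lefschetz theorem for \emph{all} translates, including those that are tangent to $P=0$ or pass through its singular points.

\smallskip\noindent
{\bf Lemma 2.} \emph{For every translate $\Lambda$ of $W_q$, the restriction $H^j(X)\to H^j(X\cap\Lambda)$ is bijective for $j<q$.}

\smallskip\noindent
\emph{Proof.} We may assume $0<q<N$.

\emph{Step 1: a local criterion.} Let $\Lambda\subset\Lambda'$ be any affine subspaces that meet $X$, with $\dim\Lambda=q$ and projective closures $\bar\Lambda\subset\bar\Lambda'$. Let $\mathcal E_\Lambda$ be the derived direct image of the local system from $X\cap\Lambda$ to $\bar\Lambda$. Its stalk cohomology $H^j_y(\Lambda)$ at $y\in\bar\Lambda$ is the cohomology of the part of $X\cap\Lambda$ in a small ball around $y$. Suppose that
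\begin{equation}\label{eq:crit}
H^j_y(\Lambda')\xrightarrow{\ \sim\ }H^j_y(\Lambda)\quad\text{for all }y\in\bar\Lambda,\ j<q .
\end{equation}
We claim that $H^j(X\cap\Lambda')\to H^j(X\cap\Lambda)$ is then bijective for $j<q$.

We use the Lefschetz theorem for perverse sheaves. If $Q$ is perverse on a projective space and $Z$ is any linear subspace of codimension $c$, then $\mathbb H^j(Q)\to\mathbb H^j(Z,Q|_Z)$ is bijective for $j<-c$. This is Artin's vanishing theorem \cite[\S4.1]{BBD}, applied to one hyperplane at a time. The complex $\mathcal E_{\Lambda'}[\dim\Lambda']$ is perverse, because $X\cap\Lambda'$ is the complement of a divisor in $\bar\Lambda'$. Hence
\begin{equation}
H^j(X\cap\Lambda')\simeq\mathbb H^j(\bar\Lambda,\mathcal E_{\Lambda'}|_{\bar\Lambda}),\qquad j<q .
\end{equation}
By eq.~\eqref{eq:crit}, the natural map $\mathcal E_{\Lambda'}|_{\bar\Lambda}\to\mathcal E_\Lambda$ is an isomorphism on cohomology sheaves in degrees below $q$. It is therefore an isomorphism on hypercohomology in those degrees, which proves the claim.

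\emph{Step 2: two local facts.}

(a) If $\bar\Lambda$ and $\bar\Lambda'$ are transversal to the stratification at $y$, then eq.~\eqref{eq:crit} holds at $y$ in all degrees. By Thom's isotopy lemma \cite{GM}, $X$ is locally the product of either section with a ball.

(b) Let $y$ be a finite point. Suppose that $N=n$ and some $\B_j$ vanishes at $y$, or that $N=n+1$ and $w(1-w)$ vanishes at $y$. Then $H^\bullet_y(\Lambda)=0$, and likewise for $\Lambda'$. To see this, resolve the divisor $P=0$ in $\Lambda$ to normal crossings. Each point above $y$ lies on a component along which the factor in question vanishes. The exponent of $u$ along this component is $\sum m_j\gamma_j$ with $m_j\ge0$ not all zero in the first case, and $m_0\sigma+\sum m_j\gamma_j$ with $m_0>0$ in the second. Neither is an integer. A punctured disc with non-trivial monodromy has no cohomology, so by the K\"unneth formula the stalks vanish at all points above $y$. Proper base change gives the assertion.

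\emph{Step 3: the case $N=n$.} Take $\Lambda'=\C^N$. Fact (a) covers the points at infinity, and fact (b) covers the zeros of the $\B_j$. Near any other point $y$ the local system is trivial, and $X$ is the complement of the hyperplanes $D_a=0$ through $y$. By the Orlik--Solomon theorem \cite{OS}, its cohomology is the exterior algebra on the $d\log D_a$, modulo the ideal generated by one relation of degree $l-1$ for each dependent set of $l$ forms. The same description holds on $\Lambda$. Degrees $j<q$ involve only $l\le q$, and by (G2) these dependent sets are the same on $\Lambda$ as on $\C^N$. So eq.~\eqref{eq:crit} holds everywhere.

\emph{Step 4: the case $N=n+1$.} Write $X=X_0\times(\C\setminus\{0,1\})$. By (G3), $\Lambda$ is the graph of an affine function on a $q$-dimensional affine subspace $G\subset\C^n$. Take $\Lambda'=G\times\C$. Fact (a) covers the points of $\bar\Lambda$ at infinity, and fact (b) covers those with $w\in\{0,1\}$. Near all other points, $X\cap\Lambda'$ is the product of $X\cap\Lambda$ with a disc. Thus $H^j(X\cap\Lambda')\simeq H^j(X\cap\Lambda)$ for $j<q$.

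By the K\"unneth formula, it remains to show that
\begin{equation}\label{eq:X0}
H^l(X_0)\xrightarrow{\ \sim\ }H^l(X_0\cap G),\qquad l<q-1 .
\end{equation}
We may assume $q\ge2$. The points where $\bar G$ is not transversal to the stratification of $\PP^n$ form a closed algebraic set, by Whitney's condition (a). By (G3) this set misses the hyperplane at infinity, so it is finite. The closure of a generic hyperplane $G_1\subset G$ avoids it, and is therefore transversal to the stratification of $\PP^n$. It is also transversal to a stratification of $\bar G$ adapted to $X_0\cap G$. Step 1 and fact (a) apply to $X_0$, since they use no condition on the exponents. They show that both sides of eq.~\eqref{eq:X0} restrict bijectively to $H^l(X_0\cap G_1)$ for $l<q-1$. \hfill$\square$

\smallskip\noindent
{\bf Removing Fibers.} Give $x_{i+1},\dots,x_N$ complex values that are algebraically independent over $K$. This embeds $K_i$ in $\C$ and defines the slice $F=F_i$, with $V_i\otimes_{K_i}\C=H^i(F)$. Put $b_j=\dim H^j(X)$. For a finite set $S\subset\C$, let $Z_p=F\cap\{x_i=p\}$ and $F^\circ=F\setminus\bigcup_{p\in S}Z_p$. The $Z_p$ are smooth and disjoint, so there is a residue sequence
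\begin{multline}
H^{j-1}(F^\circ)\xrightarrow{\rm Res}\bigoplus_{p\in S}H^{j-2}(Z_p)\\
\to H^j(F)\to H^j(F^\circ).
\end{multline}
For $j\le i$, Lemma 2 with $q=i-1$ shows that every class in $H^{j-2}(Z_p)$ is the restriction of a class $\alpha$ on $X$. It is then the residue of $d\log(x_i-p)\wedge\alpha$, which has no residue on the other fibers. The first map is thus surjective for all $j\le i$. Together with Lemma 2, this gives
\begin{gather}
H^i(F)\hookrightarrow H^i(F^\circ),\label{eq:inj}\\
\dim H^{i-1}(F^\circ)=b_{i-1}+|S|\,b_{i-2}.\label{eq:dim}
\end{gather}

\noindent
{\bf Proof of Theorem 2.} We show that the natural map
\begin{equation}\label{eq:iota}
V_i\to V_{i-1}/\nabla_iV_{i-1}
\end{equation}
is injective. If $\varphi\in R_i$ maps to zero, then $\varphi=\sum_{a\le i}\nabla_ag_a$ with $g_a\in R_{i-1}$. Apart from powers of $P$, the $g_a$ have a common denominator in $K_i[x_i]$. Let $S$ be its set of zeros. Then $\varphi$ is exact on $F^\circ$, hence on $F$ by eq.~\eqref{eq:inj}. So it vanishes in $V_i\otimes\C$, and therefore in $V_i$.

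The map \eqref{eq:iota} remains injective after extending scalars to $\bar K_i$. By Lemma 1, the cocycles define functionals on $V_i\otimes\bar K_i$ with no common kernel, so they span its dual. Choosing a basis $|h_b\rangle$ among them makes $\mathbf C$ invertible. Pairing $\varphi=\sum_ac_ae_a$ with the $|h_b\rangle$ gives eq.~\eqref{eq:master}. \hfill$\square$

\smallskip\noindent
{\bf Proof of Theorem 1.} Take $S$ non-empty and so large that $x_i:F^\circ\to\C\setminus S$ is a fiber bundle and $\Omega$ has no poles on its base. The base is homotopic to a wedge of $|S|$ circles. By Lemma 2, the groups $H^{i-2}$ of the fibers form a constant local system of rank $b_{i-2}$. In the Leray spectral sequence it contributes $|S|\,b_{i-2}$ to $\dim H^{i-1}(F^\circ)$.

The only other contribution is the monodromy-invariant part of $H^{i-1}$ of a fiber. This is the space of single-valued solutions of $f'+f\Omega=0$. The Gauss--Manin connection is regular singular \cite{Deligne}, so these solutions are rational, and they form a space of dimension $\kappa_i$. Comparison with eq.~\eqref{eq:dim} gives $\kappa_i=b_{i-1}$.

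Since $F_i$ is affine of dimension $i$, Lemma 2 also gives
\begin{equation}
\chi(F_i)=\sum_{j<i}(-1)^jb_j+(-1)^i\nu_i .
\end{equation}
Subtracting the same formula for $i-1$ yields $\mu_i=\nu_i+\nu_{i-1}-b_{i-1}$, which is eq.~\eqref{eq:count}.

For eq.~\eqref{eq:polar} we use the theorem of Dimca and Papadima \cite{DP}. Let $\Phi$ be any non-constant homogeneous polynomial, let $U\subset\PP^i$ be the complement of its zeros, and let $\Pi$ be a generic hyperplane. Then $(-1)^i\chi(U\setminus\Pi)$ is the number of points of $U$ at which the gradient of $\Phi$ is proportional to the equation of $\Pi$. We take $\Phi=x_0\tilde P$, where $\tilde P$ is the homogenization of $P$ on the slice, and $\Pi=\{x_i=\xi x_0\}$. At $x_0=1$, Euler's identity gives $\partial_0\Phi=(\Delta+1)P-\sum_{a\le i}x_a\partial_aP$, and the proportionality becomes eq.~\eqref{eq:polar}.

Both numbers are constructible functions of the pair formed by the slice and the hyperplane, so they agree on a dense open set of pairs. Our last genericity condition is that the generic translates of $W_{i-1}\subset W_i$ lie in this set. \hfill$\square$

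\section{Appendix B: Cohomology of the Massive Box}

Let $\gamma$ be irrational and let $\B$ be a polynomial of degree at most two on an affine space. We use two rules for the cohomology of $\{\B\ne0\}$.

If $\B$ has a non-zero constant derivative in some direction, the cohomology vanishes. The space is then a product of an affine space with a twisted $\C^*$.

Otherwise $\B=c+y_1^2+\dots+y_r^2$ in suitable affine coordinates. If $c\ne0$, the cohomology is one-dimensional, lies in degree $r$, and is spanned by $d^r\mathbf y$. This is clear for $r=0$. For $r>0$ the quadric in $\PP^r$ is smooth and transversal to infinity, and the exponents $\gamma$ and $-2\gamma$ are not integers. Ordinary and compactly supported cohomology therefore agree, so both lie in degree $r$. The Euler characteristic is $(-1)^r$, and $d^r\mathbf y$ integrates over a ball to a non-zero beta function.

For a set $T$ of propagators, let $U_T$ be the part of $\{\B\ne0\}$ on which they vanish. The propagators cross normally, so the Leray spectral sequence of $X\subset U_\emptyset$ reads
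\begin{equation}
E_2^{j,l}=\bigoplus_{|T|=l}H^j(U_T)\ \Longrightarrow\ H^{j+l}(X).
\end{equation}
For eq.~\eqref{eq:box} we have $\sum_a\partial_a\B=-4st(s+t)$, so $T=\emptyset$ does not contribute. Up to the symmetry $z_a\to z_{a+1}$, $s\leftrightarrow t$, completing the squares on the other cuts gives:
\begin{center}
\begin{tabular}{ccccc}
\hline
$T$ & copies & $r$ & $c/[st(s+t)]$ & $r+|T|$\\
\hline
$\{1\}$ & 4 & 3 & $-4m^2$ & 4\\
$\{1,2\}$ & 4 & 1 & $-4m^2$ & 3\\
$\{1,3\}$ & 2 & 2 & $s-4m^2$ & 4\\
$\{1,2,3\}$ & 4 & 1 & $-4m^2$ & 4\\
$\{1,2,3,4\}$ & 1 & 0 & $st/(s+t)-4m^2$ & 4\\
\hline
\end{tabular}
\end{center}
There are eleven classes of total degree four and four of total degree three, so $\chi(X)=7$. The only possible differential is $E_2^{1,2}\to E_2^{3,1}$. It maps the class of $\{a,a+1\}$ into the span of the tadpoles $1/z_a$ and $1/z_{a+1}$.

From eq.~\eqref{eq:box}, $(s\partial_{z_3}-t\partial_{z_4})\B=4st(s+t)(z_2-z_1)$, and hence
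\begin{equation}
(s\nabla_{z_3}-t\nabla_{z_4})\frac{\B}{z_1z_2}=4(\gamma+1)st(s+t)\Big(\frac1{z_1}-\frac1{z_2}\Big).
\end{equation}
This relation already holds when only $z_1$ and $z_2$ are propagators. The image of the class of $\{1,2\}$ is therefore spanned by $1/z_1-1/z_2$, and cyclically for the other pairs. The four differences span a space of dimension three. Thus $\dim H^3(X)=4-3=1$ and $\dim H^4(X)=11-3=8$, which proves eq.~\eqref{eq:boxdims}.

\end{document}
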